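\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmref}{Theorem \ref{allorders}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\rs}{{\upharpoonright}}
\newcommand{\DK}{\mathcal{D}_K}
\newcommand{\KT}{\mathcal{KT}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Seg}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\emp}{\emptyset}
\newcommand{\dg}[1]{\mathbf{#1}}
\newcommand{\PA}{\mathrm{PA}^-}
\newcommand{\conv}{{\downarrow}}

\title{Coding Second-Order Arithmetic in the $K$-Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A real $X$ is $K$-reducible to a real $Y$ if
$$K(X\rs n)\leq K(Y\rs n)+O(1),$$
where $K$ is prefix-free Kolmogorov complexity. It has been open whether the first-order theory of the resulting degree structure is decidable. We show that this theory is computably isomorphic to true second-order arithmetic. The coding takes place on a perfect tree whose paths agree except at sparse coding locations, like the tree that Herbert used to produce reals with finite self-information. The same argument determines the theories of the $C$-degrees and the $rK$-degrees. By moving the coding locations we also show that undecidability is already present among the reals that are $K$-trivial up to every $\Delta^0_2$ order.
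\end{abstract}

\section{Degrees of Initial Segment Complexity}

There are several ways to say that one real (an infinite binary sequence) holds more information than another. Turing reducibility asks whether the first can be used to compute the second. The theory of the Turing degrees is as complicated as it could be: Simpson \cite{simpson} showed that it is computably isomorphic to \emph{true second-order arithmetic}, the theory of $(\N,+,\times)$ with quantifiers over all subsets of $\N$. One can instead disregard what the information is about and compare only its amount. The usual measure of the information in a string $\sigma$ is its prefix-free complexity $K(\sigma)$, the length of a shortest program for $\sigma$ on a universal prefix-free machine (see \cite{dh} for background). Comparing two reals by this measure, one length at a time, gives the following notion of Downey, Hirschfeldt and LaForte \cite{dhl}.

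\begin{definition}
A real $X$ is \emph{$K$-reducible} to $Y$, written $X\leq_K Y$, if there is a $c$ such that $K(X\rs n)\leq K(Y\rs n)+c$ for all $n$. The induced partial order of \emph{$K$-degrees} is denoted $\DK$.
\end{definition}

The least degree $\dg 0$ consists of the \emph{$K$-trivial} reals, those with $K(X\rs n)\leq K(n)+O(1)$. Csima and Montalb\'an \cite{cm} found a minimal pair, that is, two nonzero degrees whose only common lower bound is $\dg 0$. Merkle and Stephan \cite{ms} embedded every countable distributive lattice, and Liu \cite{liu} recently showed that no degree is maximal. The structure is not an upper semilattice, since Miller and Yu \cite{my} showed that the two halves of a Martin-L\"of random real have no common upper bound. The closest earlier work on its first-order theory is due to Wang.

\begin{thm}\emph{(Wang \cite{wang})}
The existential theory of $\DK$ is decidable, even with an added relation for having no common upper bound.
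\end{thm}

Wang also gave sufficient conditions for the full theory to be undecidable and proved partial results toward them, but left the question open. We answer it and find the exact complexity of the theory.

\begin{thm}\label{main}
The first-order theory of $\DK$ is computably isomorphic to true second-order arithmetic. In particular, it is undecidable.
\end{thm}

We work on a tree resembling the one that Herbert \cite{herbert} built to obtain a perfect set of reals with finite self-information. Its paths are identical except at certain coding locations. The locations are so far apart that each path is very close to trivial, and yet two paths together can recover any prescribed real. The common shape is maintained by copying an extension chosen above one node to the other nodes at that level. Our construction has similar features, and in Section 6 we use his way of postponing the branchings. We will not need his estimates on Kraft--Chaitin sets, because we are concerned with the complexity of the paths and not with their power as oracles. The forcing that we carry out on the tree is adapted from the coding method of Slaman and Woodin \cite{sw} for the Turing degrees.

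We will use the following known facts. Here $\sigma^*$ is the first shortest program for $\sigma$. A real $Z$ is \emph{1-generic relative to} $O$ if for every $O$-c.e.\ set of strings, some prefix of $Z$ either belongs to the set or has no extension in it. For such a $Z$ and any infinite computable $D$, the set $Z\cap D$ is not computable from $O$.

\begin{lemma}\label{facts}\leavevmode
\begin{enumerate}
\item \emph{(Levin, G\'acs, Chaitin; see \cite{dh})} $K(\sigma,\tau)=K(\sigma)+K(\tau\mid\sigma^*)\pm O(1)$.
\item \emph{(Chaitin; see \cite{dh})} There is a $d$ such that for all $n$ and $c$, at most $2^{c+d}$ strings $\sigma$ of length $n$ have $K(\sigma)\leq K(n)+c$.
\item \emph{(Nies \cite{nies})} Every real computable from a $K$-trivial real is $K$-trivial.
\item \emph{(Yu \cite{yu})} If $H$ is 1-generic relative to $O$ and $D$ is a coinfinite computable set, then the sequence of bits of $H$ outside $D$ is 1-generic relative to $(H\cap D)\oplus O$.
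\end{enumerate}
\end{lemma}

Theorem~\ref{main} will be a corollary of a more general statement. An \emph{order} is a nondecreasing unbounded function $f:\N\to\N$. We write $\KT(f)$ for the class of reals $X$ with $K(X\rs n)\leq K(n)+f(n)+O(1)$. An \emph{initial segment} of $\DK$ is a downward closed set of degrees.

\begin{thm}\label{segments}
Let $g$ be a computable order, and let $\Seg$ be an initial segment of $\DK$ containing the degrees of all reals in $\KT(g)$. Then true second-order arithmetic is one-one reducible to the theory of $\Seg$.
\end{thm}

For example, taking $g(n)=\lfloor\log(n+1)\rfloor$ shows that this applies to the degrees below any Martin-L\"of random real.

Finally, we ask how close to $\dg 0$ undecidability can be found. Following Herbert \cite{herbert2}, let $\KT(\Delta^0_2)$ be the intersection of the classes $\KT(f)$ over all $\Delta^0_2$ orders $f$.

\begin{thm}\label{allorders}
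Every initial segment of $\DK$ containing the degrees of all reals in $\KT(\Delta^0_2)$ has an undecidable theory.
\end{thm}

Here $\Delta^0_2$ cannot be replaced by $\Delta^0_3$. Baartse and Barmpalias \cite{bb}, sharpening a result of \cite{cm}, found a $\Delta^0_3$ order $f$ for which $\KT(f)$ contains only the $K$-trivial reals. We treat the $C$-degrees and $rK$-degrees in Section 5 and prove Theorem~\ref{allorders} in Section 6.

\section{Coding on a Tree}

The difficulty in coding with $\leq_K$ is that a reduction is only an inequality. It comes with no procedure for getting one real from the other, and an upper bound of two reals need not contain the information in either of them. So the usual coding arguments, which depend on joins, do not apply directly.

Two features of a sparse tree will let us get around this. First, if the branchings are far enough apart, then a single length $n$ between two of them can encode everything the path has done so far. At that length the path is as simple as possible, and so is every real $K$-below it. This forces the lower real to take its information from the path, and it gives us the joins we need. Second, with the constant held fixed, $K$-reducibility is a closed condition. If it holds for a generic choice of some coding bits, then it continues to hold when almost all of those bits are reset as we please.

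Let $m_k=2^{k^2+1}$ and $\ell_k=2^{m_k}$. We call the numbers $\ell_k$ \emph{levels}, and write $X[k]$ for $X\rs\ell_k$. Fix an infinite set of levels $L=\{\lambda_0<\lambda_1<\cdots\}$, the \emph{branching levels}. We do not assume that $L$ is computable unless we say so. We identify reals with subsets of $\N$.

\begin{definition}
For reals $A$ and $B$, let $T(A,B)$ be the real whose bits at positions $\lambda_t$, $\lambda_t+1$, $\lambda_t+2$ are $1$, $A(t)$, $B(t)$ for each $t$, and whose other bits are $0$. We call these reals \emph{paths}, and write $T(A)$ for $T(A,\emp)$.
\end{definition}

The paths form a perfect set, and they agree except at the coding locations $\lambda_t+1$ and $\lambda_t+2$. Each path computes $L$.

\begin{lemma}\label{local}
If $A'\rs t$ and $B'\rs t$ can be computed from $A\rs t$ and $B\rs t$, uniformly in $t$, then $T(A',B')\leq_K T(A,B)$. In particular, finite changes to $A$ and $B$ do not affect the degree of $T(A,B)$.
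\end{lemma}

\begin{proof}
The string $T(A,B)\rs n$ shows which levels below $n$ are branching levels. Suppose there are $t$ of them. With at most two further bits we know $A\rs t$ and $B\rs t$, and we can then compute $T(A',B')\rs n$.
\end{proof}

Call a real $X$ \emph{thin} if there is a $b$ with $K(X[k])\leq b(k+1)$ for all $k$. Every path is thin, since its first $\ell_k$ bits are determined by a string of length $3k$. Every real $K$-below a thin real is thin.

The next lemma is the first of the two features. Coding a string into a length is a familiar device (see \cite{my}). The second part of the lemma is a case of a result of Barmpalias and Vlek \cite{bv}, and the first part is close to Wang's analysis of the reals below sparse codes \cite{wang}.

\begin{lemma}\label{tag}
Let $X$ be thin and let $Y\leq_K X$.
\begin{enumerate}
\item For all $k$ and all strings $\tau$,
$$K(Y[k],X[k+1],\tau)\leq K(X[k+1],\tau)+O(1),$$
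where the constant does not depend on $k$ or $\tau$.
\item $Y\leq_T X\oplus\emp'$. Hence only countably many reals are $K$-below $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a string $p$, let $\#p$ be the integer with binary expansion $1p$. Put $p_k=X[k+1]^*$ and $n_k=\ell_k+\#p_k$. Since $|p_k|=O(k)$, we have $\ell_k<n_k<\ell_{k+1}$ for all large $k$. For such $k$, the number $n_k$ computes $k$ and $p_k$, and hence $X[k+1]$ and $X\rs n_k$. Conversely, $p_k$ computes $n_k$. So
\begin{equation}\label{dip}
K(X\rs n_k)\leq K(n_k)+O(1)\quad\text{and}\quad K(n_k)\leq K(X[k+1])+O(1).
\end{equation}

The string $Y\rs n_k$ computes $Y[k]$, and through its length it also computes $X[k+1]$. Therefore
$$K(Y[k],X[k+1])\leq K(Y\rs n_k)+O(1)\leq K(X\rs n_k)+O(1)\leq K(X[k+1])+O(1).$$
By Lemma~\ref{facts}(1) this says that $K(Y[k]\mid p_k)=O(1)$. After increasing the constant, this holds for small $k$ too. Using Lemma~\ref{facts}(1) again,
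\begin{align*}
K(Y[k],X[k+1],\tau)&\leq K(X[k+1])+K(Y[k]\mid p_k)+K(\tau\mid p_k)+O(1)\\
&\leq K(X[k+1],\tau)+O(1).
\end{align*}

For the second part, let $c$ witness $Y\leq_K X$. The strings $\eta$ such that $K(\eta\rs n)\leq K(X\rs n)+c$ for all $n\leq|\eta|$ form a binary tree computable from $X\oplus\emp'$. By (\ref{dip}) and Lemma~\ref{facts}(2), its width at the lengths $n_k$ is bounded. So it has finitely many infinite branches. Each of them, including $Y$, is isolated and is therefore computable from the tree.
\end{proof}

It follows that a thin upper bound of two reals also bounds any path that can be assembled from them.

\begin{lemma}\label{join}
Let $U$ be thin and let $Y_0,Y_1\leq_K U$. If $W$ is a path and $W[k]$ can be computed from $Y_0[k]$ and $Y_1[k]$, uniformly in $k$, then $W\leq_K U$.
\end{lemma}

\begin{proof}
Let $\ell_{k+1}\leq n<\ell_{k+2}$. The string $W\rs n$ is determined by $W[k]$, $n$, and six more bits, three at level $\ell_k$ and three at level $\ell_{k+1}$. Applying Lemma~\ref{tag}(1) twice,
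\begin{align*}
K(W\rs n)&\leq K(Y_0[k],Y_1[k],U[k+1],U\rs n)+O(1)\\
&\leq K(U[k+1],U\rs n)+O(1).
\end{align*}
Since $U\rs n$ computes $U[k+1]$, this is at most $K(U\rs n)+O(1)$.
\end{proof}

The second feature is the following lemma, which lets us erase generic information from an upper bound.

\begin{lemma}\label{erase}
Let $O\geq_T\emp'$, and let $\Gamma$ be a Turing functional such that $\Gamma^{O\oplus Z'}$ is a real for every $Z'$. Suppose that $Z$ is 1-generic relative to $O$, that $Y\leq_T O$, and that $Y\leq_K\Gamma^{O\oplus Z}$. Then there is a $\sigma\prec Z$ such that $Y\leq_K\Gamma^{O\oplus Z'}$ for every $Z'\succ\sigma$.
\end{lemma}

\begin{proof}
Let $c$ witness the reduction. Consider the strings $\sigma$ for which there is an $n$ such that $\Gamma^{O\oplus\sigma}\rs n$ converges and $K(Y\rs n)>K(\Gamma^{O\oplus\sigma}\rs n)+c$. They form an $O$-c.e.\ set that contains no prefix of $Z$. So some $\sigma\prec Z$ has no extension in this set, and this $\sigma$ is as required.
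\end{proof}

\section{The Construction}

We now produce an independent family of degrees, and then construct parameters that pick out any desired collection of its finite combinations.

Fix a uniformly computable partition of $\N$ into infinite \emph{columns} $C_0,C_1,\ldots$, and let $H$ be 1-generic relative to $L\oplus\emp'$. For a finite set $F$, put
$$H_F=H\cap\bigcup_{i\in F}C_i\qquad\text{and}\qquad O_F=H_F\oplus L\oplus\emp'.$$
Let $\dg h$ be the degree of $T(H)$, and let $\dg h_F$ be the degree of $T(H_F)$. We write $H_i$ and $\dg h_i$ when $F=\{i\}$, and $\dg z$ for $\dg h_\emp$. By Lemma~\ref{local} all of these degrees are below $\dg h$. If $L$ is computable then $\dg z=\dg 0$.

\begin{lemma}\label{columns}\leavevmode
\begin{enumerate}
\item $\dg h_i\leq\dg h_F$ if and only if $i\in F$.
\item If $Y\leq_K T(H)$ and $Y\leq_T O_F$, then $Y\leq_K T(H_F)$.
\item If $i\neq j$, then every common lower bound of $\dg h_i$ and $\dg h_j$ is below $\dg z$.
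\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_F$ be the sequence of bits of $H$ outside the columns indexed by $F$. By Lemma~\ref{facts}(4), $Z_F$ is 1-generic relative to $O_F$.

If $i\in F$, then $\dg h_i\leq\dg h_F$ by Lemma~\ref{local}. Conversely, if $\dg h_i\leq\dg h_F$, then $H_i\leq_T O_F$ by Lemma~\ref{tag}(2). By the genericity of $Z_F$ this is impossible for $i\notin F$.

For (2), apply Lemma~\ref{erase} to the functional that builds $T(H)$ from $O_F$ and $Z_F$, and take $Z'=\sigma0^\omega$. We get $Y\leq_K T(H')$ for some $H'$ that differs finitely from $H_F$.

For (3), let $Y$ be $K$-below both $T(H_i)$ and $T(H_j)$. Then $Y\leq_T O_{\{i\}}$ by Lemma~\ref{tag}(2). Apply Lemma~\ref{erase} to the functional that builds $T(H_j)$ from $O_{\{i\}}$ and $Z_{\{i\}}$, again taking $Z'=\sigma0^\omega$. We get $Y\leq_K T(A)$ for some finite $A$.
\end{proof}

Let $\theta(y;z,h,q,r,s)$ be the formula
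$$y\leq h\ \wedge\ \exists u\,\Bigl(y\leq u\ \wedge\ r\leq u\ \wedge\ u\leq q\ \wedge\ \forall w\,\bigl((w\leq u\wedge w\leq s)\rightarrow w\leq z\bigr)\Bigr).$$
Informally, $\theta$ says that $y$ can be combined with $r$ without learning anything about $s$.

\begin{prop}\label{define}
Let $\F$ be any nonempty family of finite sets. There are degrees of paths $\dg q,\dg r,\dg s$ such that $\theta(\dg y;\dg z,\dg h,\dg q,\dg r,\dg s)$ holds if and only if $\dg y\leq\dg h_F$ for some $F\in\F$.
\end{prop}

The rest of this section is the proof. Let $Y_0,Y_1,\ldots$ list, possibly with repetitions, the reals that we need to exclude: those that are $K$-below $T(H)$ but not $K$-below $T(H_F)$ for any $F\in\F$. There are only countably many by Lemma~\ref{tag}(2), and $T(H)$ is one of them by Lemma~\ref{columns}(1). By Lemma~\ref{columns}(2),
\begin{equation}\label{notcomp}
Y_e\not\leq_T O_F\qquad\text{for all $e$ and all $F\in\F$.}
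\end{equation}
We will build reals $R$ and $S$ so that each $Y_e$ can locate infinitely many bits of $S$ inside $R$, while no $O_F$ can make use of the agreement between $R$ and $S$.

Computably partition $\N$ into consecutive finite intervals, called \emph{slots}, with one slot $I_{e,m}$ of size $2^m$ for each pair $(e,m)$. Label the elements of $I_{e,m}$, in order, with the strings of length $m$. Let $a_{e,m}$ be the element labelled $Y_e\rs m$, and let $t_{e,m}$ be the last element of the slot. A \emph{boundary} is a number that begins a slot. The requirements are as follows, where $V$ ranges over the $(H\oplus L\oplus\emp')$-c.e.\ sets of strings, $F$ over $\F$, and $\Phi,\Psi$ over Turing functionals.
\begin{align*}
P_e&:\ S(t_{e,m})=R(a_{e,m})\text{ for all but finitely many }m.\\
G_V&:\ \text{Some prefix of $S$ is in $V$ or has no extension in $V$.}\\
N_{F,\Phi,\Psi}&:\ \text{If $\Phi^{O_F\oplus R}=\Psi^{O_F\oplus S}$ is total, then it is computable from $O_F$.}
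\end{align*}

A \emph{condition} is a triple $(\rho,\sigma,n)$, where $n\in\N$ and $\rho,\sigma$ are strings whose common length is a boundary. A condition $(\rho',\sigma',n')$ \emph{extends} $(\rho,\sigma,n)$ if $\rho'\succeq\rho$, $\sigma'\succeq\sigma$, $n'\geq n$, and
$$\sigma'(t_{e,m})=\rho'(a_{e,m})\quad\text{whenever $e<n$ and }I_{e,m}\subseteq[\,|\rho|,|\rho'|\,).$$
This relation is transitive. Each slot imposes at most one equation, between one bit of each string, so we have the following freedom.

\begin{itemize}
\item[$(*)$] If $\rho'\succeq\rho$ and $|\rho'|$ is a boundary, then there is a $\sigma'$ such that $(\rho',\sigma',n)$ extends $(\rho,\sigma,n)$. The same holds with the roles of the two strings exchanged.
\end{itemize}

We now give the \textbf{Construction}, which is not effective. List the $G$ and $N$ requirements in a sequence.

\medskip
\noindent\textbf{Stage 0}: Start with two empty strings and $n=0$.

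\medskip
\noindent\textbf{Stage $i+1$}: Let $(\rho,\sigma,n)$ be the current condition, and consider the $i$th requirement.

\smallskip
\noindent\textbf{Case 1}: It is $G_V$. If $\sigma$ has an extension in $V$, use $(*)$ to pass to an extension of the current condition whose second string has a prefix in $V$.

\smallskip
\noindent\textbf{Case 2}: It is $N_{F,\Phi,\Psi}$. If possible, pass to an extension $(\rho',\sigma',n')$ such that, for some $x$, one of the following holds:
\begin{enumerate}
\item[(a)] $\Phi^{O_F\oplus\rho'}(x)\conv\neq\Psi^{O_F\oplus\sigma'}(x)\conv$;
\item[(b)] $\Phi^{O_F\oplus\rho''}(x)$ diverges for all $\rho''\succeq\rho'$;
\item[(c)] $\Psi^{O_F\oplus\sigma''}(x)$ diverges for all $\sigma''\succeq\sigma'$.
\end{enumerate}

\noindent In either case, finish the stage by passing to an extension with longer strings and a larger third coordinate.

\medskip
Let $R$ and $S$ be the unions of the first and second strings. The $G$ requirements are met by Case 1. Each $P_e$ is met because the third coordinate eventually exceeds $e$. The verification of the $N$ requirements is a version of the argument of Slaman and Woodin.

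\begin{lemma}\label{Nmet}
Each requirement $N_{F,\Phi,\Psi}$ is met.
\end{lemma}

\begin{proof}
Write $O$ for $O_F$, and let $(\rho,\sigma,n)$ be the condition at the start of the relevant stage. If Case 2 found an extension, the requirement holds vacuously, so suppose it did not. By $(*)$ and the failure of (b), for each $x$, every extension of $\rho$ has a further extension on which $\Phi$ converges at $x$. By the failure of (c), the same holds for $\sigma$ and $\Psi$.

Call a number $a$ \emph{essential} if there are strings $\rho_0,\rho_1\succeq\rho$ of equal length, differing only at $a$, and an $x$ such that
$$\Phi^{O\oplus\rho_0}(x)\conv\neq\Phi^{O\oplus\rho_1}(x)\conv.$$
The set of essential numbers is c.e.\ in $O$.

We claim that every essential number is $a_{e,m}$ for some $e<n$ and some $m$. Suppose that $a$ is essential and not of this form. Pad its witnesses $\rho_0,\rho_1$ with zeros up to a boundary, and choose $\sigma'$ so that $(\rho_0,\sigma',n)$ extends $(\rho,\sigma,n)$. No equation involves the bit of $\rho_0$ at $a$, so $(\rho_1,\sigma',n)$ also extends $(\rho,\sigma,n)$. Now choose $\sigma''\succeq\sigma'$, ending at a boundary, with $\Psi^{O\oplus\sigma''}(x)\conv$. By $(*)$ there is a $\gamma$ such that $(\rho_0\gamma,\sigma'',n)$ extends $(\rho_0,\sigma',n)$. Copying $\gamma$ above $\rho_1$, we see that $(\rho_1\gamma,\sigma'',n)$ extends $(\rho_1,\sigma',n)$. One of these two conditions satisfies (a), which is a contradiction.

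Next, there are only finitely many essential numbers. Otherwise, for some $e<n$, infinitely many slots $I_{e,m}$ would contain one. By the claim, an essential number in $I_{e,m}$ has the label $Y_e\rs m$. So $O$ could compute $Y_e$ by enumerating essential numbers, contrary to (\ref{notcomp}).

Choose $\rho^+$ with $\rho\preceq\rho^+\prec R$ and with $|\rho^+|$ greater than every essential number. Suppose two extensions of $\rho^+$ make $\Phi$ converge to different values at some $x$. We may assume that they have the same length. Connect them by a sequence $\tau_0,\ldots,\tau_k$ of extensions of $\rho^+$ of that length, in which consecutive strings differ in exactly one place. By lengthening $\gamma$ once for each $j\leq k$, we obtain a single string $\gamma$ such that $\Phi^{O\oplus\tau_j\gamma}(x)$ converges for all $j$. Two consecutive values must differ. This gives an essential number that is at least $|\rho^+|$, a contradiction.

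So if $\Phi^{O\oplus R}$ is total, $O$ can compute its value at $x$ by searching for any extension of $\rho^+$ on which the computation converges.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{define}]
Let $\dg q$, $\dg r$ and $\dg s$ be the degrees of $T(H,R)$, $T(R)$ and $T(S)$.

First suppose that $\dg y\leq\dg h_F$ with $F\in\F$. Let $\dg u$ be the degree of $T(H_F,R)$. By Lemma~\ref{local}, $\dg y,\dg r\leq\dg u\leq\dg q$. Let $W$ be $K$-below both $T(H_F,R)$ and $T(S)$. By Lemma~\ref{tag}(2), $W$ is computable from $O_F\oplus R$ and from $O_F\oplus S$. So $W\leq_T O_F$ by Lemma~\ref{Nmet}. The $G$ requirements make $S$ 1-generic relative to $O_F$, so Lemma~\ref{erase} gives $W\leq_K T(A)$ for some finite $A$. Thus the degree of $W$ is below $\dg z$, and $\theta$ holds of $\dg y$.

Now suppose that $\dg y\leq\dg h$ is not below any $\dg h_F$ with $F\in\F$, so that $\dg y$ is the degree of some $Y_e$. Let $U$ be any real with $Y_e,T(R)\leq_K U\leq_K T(H,R)$. Then $U$ is thin. Put
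$$D=\{t_{e,m}:m\in\N\}\qquad\text{and}\qquad W=T(S\cap D).$$
By Lemma~\ref{local}, $W\leq_K T(S)$. Also $W\not\leq_K T(\emp)$, since otherwise Lemma~\ref{tag}(2) would give $S\cap D\leq_T L\oplus\emp'$, contrary to the genericity of $S$.

To see that $W\leq_K U$, it suffices by Lemma~\ref{join} to compute $W[k]$ from $T(R)[k]$ and $Y_e[k]$. The first of these strings shows $\lambda_t$ and $R(t)$ for every $t$ with $\lambda_t<\ell_k$. If such a $t$ is $t_{e,m}$, then $m\leq 2^m-1\leq t<\ell_k$, so $Y_e[k]$ tells us $a_{e,m}$. Since $a_{e,m}\leq t$, we also know $R(a_{e,m})$. By $P_e$ this bit is $S(t)$, apart from finitely many exceptions that can be built into the algorithm.

So no $U$ can serve as a witness, and $\theta$ fails of $\dg y$.
\end{proof}

\section{Recognizing the Standard Model}

Proposition~\ref{define} lets us define a copy of $(\N,+,\times)$ from suitable parameters. A sentence of the theory cannot name these parameters, so we also need a first-order way to reject the bad ones. As in \cite{ns} and \cite{sw}, we do this by quantifying over subsets of the coded structure. We begin with the model.

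\begin{lemma}\label{model}
There are fixed formulas which, given a tuple of parameters $\bar{\dg a}$, define a set of degrees $M(\bar{\dg a})$ and two ternary relations on it, with the following property. For every choice of $L$ there is a tuple $\bar{\dg a}$ of degrees of paths such that $M(\bar{\dg a})$ is isomorphic to $(\N,+,\times)$ and consists of degrees of the form $\dg h_i$.
\end{lemma}

\begin{proof}
Re-index the columns by the disjoint union of $\N$ and $\N^2$. Let $\F_0$ consist of the singletons from $\N$, and $\F_5$ of the singletons from $\N^2$. Let $\F_1,\F_2,\F_3,\F_4$ consist, respectively, of all sets of the forms
$$\{(m,n),m\},\qquad\{(m,n),n\},\qquad\{(m,n),m+n\},\qquad\{(m,n),mn\}.$$
The tuple $\bar{\dg a}$ lists six choices of parameters for $\theta$, which define sets $J_0,\ldots,J_5$. For the intended tuple, these are the parameters that Proposition~\ref{define} gives for $\F_0,\ldots,\F_5$.

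Call the maximal elements of $J_0$ \emph{numbers} and the maximal elements of $J_5$ \emph{pairs}. Say that two degrees are \emph{$j$-linked} if they have a common upper bound in $J_j$. Let $M(\bar{\dg a})$ be the set of numbers. Declare $\dg x+\dg y=\dg w$ if some pair is 1-linked to $\dg x$, 2-linked to $\dg y$ and 3-linked to $\dg w$. Define multiplication in the same way, with 4 in place of 3.

For the intended tuple, Lemma~\ref{columns}(1) shows that the numbers are exactly the $\dg h_k$ with $k\in\N$, that the pairs are exactly the $\dg h_{(m,n)}$, and that all of these are distinct. It also shows, for $1\leq j\leq4$, that $\dg h_{(m,n)}$ is $j$-linked to $\dg h_k$ if and only if $\{(m,n),k\}\in\F_j$. So $k\mapsto\dg h_k$ is an isomorphism.
\end{proof}

An arbitrary tuple may define a structure whose elements are neither generic nor thin, and we must be able to define subsets of that structure too. The plan is to copy a representative of each desired element into a column of one real $P$, and then to split $P$ between two paths, as $H$ and the symmetric difference $H\triangle P$. Either path alone is generic. The second path, together with one column of the first, reveals exactly one column of $P$.

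\begin{lemma}\label{subsets}
Suppose that $L$ is computable. There is a fixed formula $\alpha(x;\bar b)$ with the following property. Let $M$ be a set of nonzero degrees, any two of which form a minimal pair, and let $E\subseteq M$ be countable. Then there is a tuple $\bar{\dg b}$ of degrees of paths such that
$$E=\{\dg x\in M:\alpha(\dg x;\bar{\dg b})\}.$$
\end{lemma}

\begin{proof}
Let $\beta(v;\bar b)$, with parameters $\bar b=(p,q',r',z,h,q,r,s)$, be the formula
$$v\leq p\ \wedge\ \exists y\,\Bigl(\theta(y;z,h,q,r,s)\ \wedge\ \forall u\,\bigl((y\leq u\wedge r'\leq u\wedge u\leq q')\rightarrow v\leq u\bigr)\Bigr).$$
Let $\alpha(x;\bar b)$ say that some nonzero $v\leq x$ satisfies $\beta(v;\bar b)$. If $E$ is empty, take every parameter to be $\dg 0$.

Otherwise choose reals $X_0,X_1,\ldots$ whose degrees list $E$, with repetitions allowed. Define $P$ by letting its bit at the $m$th element of $C_i$ be $X_i(m)$, and put $P^i=P\cap C_i$. Since $L$ is computable, $T(P^i)\rs n$ can be computed from $X_i\rs n$, so $T(P^i)\leq_K X_i$. On the other hand $T(P^i)$ computes $X_i$, so it is not $K$-trivial by Lemma~\ref{facts}(3). Its degree $\dg p_i$ is therefore nonzero.

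Take $H$ to be 1-generic relative to $P\oplus\emp'$, and let $Q=H\triangle P$. Use Proposition~\ref{define} to choose parameters for which $\theta$ defines the set of degrees that lie below some $\dg h_i$. Let $\dg p$, $\dg q'$ and $\dg r'$ be the degrees of $T(P)$, $T(H,Q)$ and $T(Q)$. We claim that $\beta(\dg v;\bar{\dg b})$ holds if and only if $\dg v\leq\dg p_i$ for some $i$.

Suppose $\dg v\leq\dg p_i$. Then $\dg v\leq\dg p$ by Lemma~\ref{local}. Take $\dg y=\dg h_i$. Any $U$ with $T(H_i),T(Q)\leq_K U\leq_K T(H,Q)$ is thin. Since $P^i=(H_i\triangle Q)\cap C_i$, Lemma~\ref{join} gives $T(P^i)\leq_K U$. So $\beta$ holds.

Conversely, suppose $\beta$ holds of the degree of a real $W$, with a witness $\dg y\leq\dg h_i$. Since $W\leq_K T(P)$, we have $W\leq_T P\oplus\emp'$ by Lemma~\ref{tag}(2). Taking $u$ to be the degree of $T(H_i,Q)$, we get
$$W\leq_K T(H\cap C_i,\ H\triangle P).$$
By Lemma~\ref{erase}, with $O=P\oplus\emp'$, there is a $\sigma\prec H$ such that this reduction still holds when $H$ is replaced by any $H'\succ\sigma$. Choose $H'$ so that, beyond $\sigma$, it is $0$ on $C_i$ and agrees with $P$ elsewhere. Then $H'\cap C_i$ is finite and $H'\triangle P$ differs finitely from $P^i$. By Lemma~\ref{local}, $W\leq_K T(P^i)$. This proves the claim.

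If $\dg x$ is the degree of $X_i$, then $\dg p_i$ witnesses $\alpha(\dg x;\bar{\dg b})$. If $\dg x\in M\setminus E$, then $\dg x$ forms a minimal pair with the degree of every $X_i$. So it bounds no nonzero degree below any $\dg p_i$, and $\alpha(\dg x;\bar{\dg b})$ fails.
\end{proof}

Every quantifier in the formulas of Lemmas~\ref{model} and \ref{subsets} can be taken to range over the degrees below a parameter or a free variable. So these formulas have the same meaning in $\DK$ and in any initial segment containing their arguments. The same is true of the statement that two degrees form a minimal pair.

Let $\PA$ be the finitely axiomatized theory of the nonnegative parts of discretely ordered rings. We regard it as a theory in the language $\{+,\times\}$, since $0$, $1$ and $<$ are definable in it.

\begin{proof}[Proof of Theorem~\ref{segments}]
Choose a computable $L$ with $g(\lambda_t)\geq t^2$ for all $t$. If $X$ is a path and there are $t\geq1$ branching levels below $n$, then $K(X\rs n)\leq K(n)+2t+O(1)$ and $g(n)\geq(t-1)^2$. So every path is in $\KT(g)$, and its degree is in $\Seg$.

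Call a tuple $\bar{\dg a}$ from $\Seg$ \emph{correct} if the following hold in $\Seg$:
\begin{enumerate}
\item the elements of $M(\bar{\dg a})$ are nonzero, and any two of them form a minimal pair;
\item $M(\bar{\dg a})$ is a model of $\PA$;
\item for every $\bar{\dg b}$, if the set $\{\dg x\in M(\bar{\dg a}):\alpha(\dg x;\bar{\dg b})\}$ contains the zero of $M(\bar{\dg a})$ and is closed under successor, then it is all of $M(\bar{\dg a})$.
\end{enumerate}
Correctness is a first-order property. The tuple given by Lemma~\ref{model} is correct: it satisfies (1) by Lemma~\ref{columns}, since $\dg z=\dg 0$, and it satisfies (2) and (3) because it defines a copy of $\N$.

Now let $\bar{\dg a}$ be any correct tuple. By (1) and Lemma~\ref{subsets}, every countable subset of $M(\bar{\dg a})$ is defined by $\alpha$ with parameters from $\Seg$. This applies to the standard part of $M(\bar{\dg a})$, so (3) shows that $M(\bar{\dg a})$ is isomorphic to $\N$. In particular it is countable, and so every one of its subsets is defined by $\alpha$.

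Given a sentence $\psi$ of second-order arithmetic, let $\psi^*$ say that there is a correct $\bar{\dg a}$ such that $\psi$ holds in $M(\bar{\dg a})$, where set quantifiers are read as quantifiers over the parameters of $\alpha$. Then $\psi$ is true if and only if $\Seg\models\psi^*$. The translation is computable, and we can make it one-one by padding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{segments} with $\Seg=\DK$ gives a one-one reduction in one direction. Since $\leq_K$ is an arithmetical relation on reals, sentences about $\DK$ translate into second-order arithmetic, which gives a one-one reduction in the other. By Myhill's isomorphism theorem the two theories are computably isomorphic.
\end{proof}

\section{Extensions to Other Reducibilities}

Two other reducibilities from \cite{dhl} can be handled on the same tree. Let $C$ denote plain Kolmogorov complexity.

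\begin{definition}
We write $Y\leq_C X$ if $C(Y\rs n)\leq C(X\rs n)+O(1)$, and $Y\leq_{rK}X$ if $K(Y\rs n\mid X\rs n)=O(1)$.
\end{definition}

Clearly $Y\leq_{rK}X$ implies $Y\leq_C X$. By a theorem of Chaitin (see \cite{dh}), the reals with $C(X\rs n)\leq C(n)+O(1)$ are exactly the computable ones. So the computable reals form the least degree for both reducibilities.

\begin{thm}\label{others}
The first-order theories of the $C$-degrees and of the $rK$-degrees are each computably isomorphic to true second-order arithmetic.
\end{thm}

\begin{proof}
The proof of Theorem~\ref{main} used only the following properties of the reducibility:
\begin{itemize}
\item it is arithmetical, and its least degree is closed downward under $\leq_T$;
\item it holds whenever $Y\rs n$ can be computed from $X\rs n$ and boundedly many further bits;
\item every real reducible to a thin real is thin;
\item it satisfies Lemmas~\ref{tag}(2), \ref{join} and \ref{erase}.
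\end{itemize}
The first three are immediate for $\leq_C$ and $\leq_{rK}$, using $K\leq2C+O(1)$ for the third. The proof of Lemma~\ref{erase} needs no change, since $\emp'$ decides the defining inequality at each length.

For the other two lemmas we adapt a counting argument that is familiar from the study of sparse sets under $\leq_C$ (compare \cite{ms}). Let $X$ be thin with constant $b$, and suppose that $C(Y\rs n)\leq C(X\rs n)+c$ for all $n$. Let $p$ be the first program of length at most $b(k+2)$ that is found to output $X[k+1]$, and put $j=m_k+\#p$. Both $p$ and $j$ can be computed from $X[k+1]$. For all large $k$ we have $j<m_{k+1}$. Then every $n\in[2^j,2^{j+1})$ lies in $[\ell_k,\ell_{k+1})$ and computes $j$, $k$, $p$ and $X\rs n$. Hence $C(Y\rs n)\leq j+d$ for all these $n$, where $d$ depends only on $X$ and $c$.

Let $E_k$ be the set of strings of length $\ell_k$ that have, for every $n\in[2^j,2^{j+1})$, an extension of length $n$ with plain complexity at most $j+d$. This set contains $Y[k]$ and can be enumerated from $X[k+1]$. Each of its members accounts for $2^j$ strings of plain complexity at most $j+d$, and there are fewer than $2^{j+d+1}$ such strings. So $|E_k|\leq2^{d+1}$.

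It follows that only finitely many reals $Y$ are $C$-reducible to $X$ with constant $c$. They are the infinite branches of a tree computable from $X\oplus\emp'$, which gives Lemma~\ref{tag}(2). It also follows that $K(Y[k]\mid X[k+1])=O(1)$. So in the setting of Lemma~\ref{join}, for $\ell_{k+1}\leq n<\ell_{k+2}$, we can compute $Y_0[k]$, $Y_1[k]$ and then $W\rs n$ from $U\rs n$ and boundedly many bits. Thus $W\leq_{rK}U$, and so $W\leq_C U$. Since $\leq_{rK}$ implies $\leq_C$, this proves both lemmas for both reducibilities.
\end{proof}

\section{Extending to All $\Delta^0_2$ Orders}

In the proof of Theorem~\ref{segments} we kept the paths inside $\KT(g)$ by spacing the branching levels computably. We now return to $\leq_K$ and space them out against every $\Delta^0_2$ order at once. Recall the statement to be proved.

\begin{thmref}
Every initial segment of $\DK$ containing the degrees of all reals in $\KT(\Delta^0_2)$ has an undecidable theory.
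\end{thmref}

The new difficulty is that $L$ is no longer computable, so a description of a path has to say where the branching levels are. Also, we cannot tell effectively which approximations converge to orders. Herbert \cite{herbert} meets the corresponding problems by postponing each branching until finitely many approximations have settled, and by making one guess about each approximation. The same devices work here. The guesses cost one bit per branching level, and the orders will have grown enough to pay for them.

\begin{lemma}\label{slow}
There is an infinite set of levels $L$ for which every path is in $\KT(\Delta^0_2)$.
\end{lemma}

\begin{proof}
Let $\varphi_e$ be the $e$th partial computable function of two variables. Call $e$ \emph{good} if $\varphi_e$ is total and $f_e(n)=\lim_s\varphi_e(n,s)$ exists for every $n$ and defines an order. Every $\Delta^0_2$ order is $f_e$ for some good $e$.

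For good $e$, let $\mu_s(e,i)$ be the least $n\leq s$ with $\varphi_e(n,s)\geq i^2$, or $s$ if there is no such $n$. As $s$ grows, this converges to the least $n$ with $f_e(n)\geq i^2$. Let $s(e,i)$ be the least stage from which it is constant. Since $\mu_s(e,i)\leq s$ and $f_e$ is nondecreasing, we have $f_e(s(e,i))\geq i^2$. Moreover, $s(e,i)$ can be computed from $e$, $i$ and any $n\geq s(e,i)$: it is the least $s_0$ such that $\mu_s(e,i)$ is constant for $s_0\leq s\leq n$.

Let $\lambda_i$ be the least level that is greater than all the earlier branching levels and is at least $s(e,i)$ for every good $e\leq i$.

Let $X=T(A,B)$, and suppose that there are $t$ branching levels below $n$. Given $n$ and the $t$ bits that say which $e<t$ are good, we can compute $\lambda_0,\ldots,\lambda_{t-1}$, because every stage $s(e,i)$ involved is at most $n$. With $A\rs t$ and $B\rs t$ we can then compute $X\rs n$. So $X\rs n$ is determined by $n$ and a string of length $3t$, and
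$$K(X\rs n)\leq K(n)+6t+O(1).$$
If $e$ is good and $t>e$, then $f_e(n)\geq f_e(\lambda_{t-1})\geq(t-1)^2$. Hence $6t\leq f_e(n)+O(1)$ for all $n$, with a constant depending only on $e$. Thus $X\in\KT(f_e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{allorders}]
Let $\Seg$ be such an initial segment, and take $L$ as in Lemma~\ref{slow}. Then $\Seg$ contains the degree of every path. Lemma~\ref{model} did not require $L$ to be computable, so some tuple from $\Seg$ defines a copy of $(\N,+,\times)$ in $\Seg$.

Let $\Sigma$ be the set of first-order sentences of arithmetic that hold in $M(\bar{\dg a})$ for every $\bar{\dg a}$ from $\Seg$ such that $M(\bar{\dg a})\models\PA$. Then $\Sigma$ is many-one reducible to the theory of $\Seg$. It is deductively closed and contains $\PA$, and it is consistent because its members are true in $\N$. Every consistent theory extending $\PA$ is undecidable \cite{tmr}. So the theory of $\Seg$ is undecidable.
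\end{proof}

The proof of Lemma~\ref{subsets} does use the computability of $L$. We do not know whether the degrees of the reals in $\KT(\Delta^0_2)$ have a theory as complicated as true second-order arithmetic.

\end{document}
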